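\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.8cm,right=2.8cm,top=2.6cm,bottom=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\EffX}{\overline{\mathrm{Eff}(X)}}
\newcommand{\Bir}{\mathrm{Bir}(X)}
\newcommand{\Kum}{\mathrm{Kum}}

\title[Circular and polyhedral cones of IHS manifolds]{Circular and polyhedral pseudo-effective cones of irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every known deformation class of irreducible holomorphic symplectic manifolds, we find exactly the Picard numbers $\rho\geq 3$ for which the pseudo-effective cone can be circular, and those for which the manifold can be a Mori dream space. A circular cone forces $\rho\leq 12$. A Mori dream space has $\rho\leq 20$, and $\rho=20$ occurs precisely for the types K3$^{[3]}$, K3$^{[4]}$ and OG10. Mori dream spaces of $\Kum_n$-type with $\rho\geq3$ exist if and only if $n\leq 7$ or $n=9$. In all sufficiently large dimensions we obtain a complete classification: the Mori dream spaces of known type with $\rho\geq 3$ are the manifolds of K3$^{[n]}$-type whose N\'eron--Severi lattice is one of the 118 lattices of Nikulin and Vinberg.
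\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective irreducible holomorphic symplectic (IHS) manifold, that is, a simply connected projective manifold whose holomorphic $2$-forms are the multiples of a symplectic form. In dimension at least $4$, the known deformation classes are K3$^{[n]}$ and $\Kum_n$ for $n\geq 2$, OG6 and OG10. The Beauville--Bogomolov--Fujiki (BBF) form makes the N\'eron--Severi group $N^1(X)$ a lattice of signature $(1,\rho(X)-1)$. A prime divisor of negative square is called exceptional. Denisi extended to $X$ the description of the cone of curves of a K3 surface due to Kov\'acs \cite{Kov}.

\begin{thm}[\cite{Den}, Theorem 1.2, Corollary 1.8 and Section 3]\label{thmden}
Suppose that $\rho(X)\geq 3$. If $X$ has no prime exceptional divisor, then $\EffX$ is circular, being the closure of the positive cone. Otherwise $\EffX$ is the closed cone spanned by the prime exceptional divisors. If $X$ is of known type, the following are equivalent:
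\begin{enumerate}
\item $X$ is a Mori dream space;
\item $\mathrm{Eff}(X)$ is rational polyhedral;
\item $\Bir$ is finite;
\item the reflections in the stably exceptional classes generate a subgroup of finite index in $\mathrm{O}(N^1(X))$.
\end{enumerate}
\end{thm}

The cone thus has two extreme shapes, circular and polyhedral. For K3 surfaces it is known when they occur. The circular case occurs exactly up to Picard number $11$, by Kov\'acs \cite{Kov}. The polyhedral case occurs exactly up to Picard number $19$, and for $\rho\geq 3$ it corresponds to a list of $118$ lattices, by Nikulin and Vinberg \cite{Nik1,Nik2,Vin3}; see also \cite{Rou}.

In higher dimension, Denisi, Onorati, Rizzo and Viktorova \cite{DORV} and Amerik, Soldatenkov and Verbitsky \cite{ASV} studied the finiteness of $\Bir$ in families, using the fact that it makes $N^1(X)$ a reflective lattice. The analogous question for zero entropy is treated in \cite{DOORV}. Reflectivity is only a necessary condition, because few reflections of $N^1(X)$ come from divisors. In particular it gives no bound on the Picard number: Soldatenkov \cite{Sol} realized a reflective lattice of the largest possible rank, $22$, on a manifold of OG10-type.

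Our main result gives the exact analogues of the bounds $11$ and $19$ in every known deformation class.

\begin{thm}\label{main}
Fix a known deformation class and an integer $\rho\geq 3$. The class contains a projective manifold of Picard number $\rho$ with circular pseudo-effective cone if and only if $\rho\leq\rho_{\mathrm{circ}}$. It contains a Mori dream space of Picard number $\rho$ if and only if $\rho\leq\rho_{\mathrm{pol}}$. The two bounds are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
deformation class & $\rho_{\mathrm{circ}}$ & $\rho_{\mathrm{pol}}$\\ \hline
$\mathrm{K3}^{[2]}$ & $11$ & $19$\\
$\mathrm{K3}^{[3]}$, $\mathrm{K3}^{[4]}$ & $12$ & $20$\\
$\mathrm{K3}^{[n]}$, $n\geq 5$ & $12$ & $19$\\
$\Kum_2$ & $5$ & $4$\\
$\Kum_n$, $n=3,4,5,6,7,9$ & $5$ & $3$\\
$\Kum_n$, $n=8$ or $n\geq 10$ & $5$ & $2$\\
$\mathrm{OG6}$ & $6$ & $6$\\
$\mathrm{OG10}$ & $12$ & $20$
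\end{tabular}
\end{center}
\end{thm}

For example, let $E$ and $E'$ be non-isogenous elliptic curves. The proof shows that the $2n$-dimensional generalized Kummer variety of $E\times E'$ is a Mori dream space if and only if $n\leq 7$ or $n=9$.

Theorems \ref{thmden} and \ref{main} give at once two sharp bounds which do not depend on the dimension.

\begin{cor}
Let $X$ be a projective IHS manifold of known type. If $\rho(X)\geq 13$, then $X$ carries a prime exceptional divisor. If $\rho(X)\geq 21$, it carries infinitely many, and $\Bir$ is infinite.
\end{cor}

In large dimension the Mori dream spaces can be classified completely.

\begin{thm}\label{stable}
There is an integer $n_0$ with the following property. Let $X$ be a projective IHS manifold of known type, of dimension $2n\geq 2n_0$, with $\rho(X)\geq 3$. Then $X$ is a Mori dream space if and only if it is of $\mathrm{K3}^{[n]}$-type and $N^1(X)$ is one of the $118$ lattices of Nikulin and Vinberg.
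\end{thm}

For the Kummer series there is also a dynamical statement. Its bound on $n$ is optimal, by the case $n=9$ of Theorem \ref{main}.

\begin{thm}\label{entropy}
Every projective manifold of $\Kum_n$-type with $n\geq 10$ and $\rho\geq 3$ has a birational self-map whose first dynamical degree is greater than $1$.
\end{thm}

The starting point is the numerical description of exceptional classes due to Markman, Bayer--Macr\`i, Yoshioka, Mongardi--Onorati and Mongardi--Rapagnetta. In the two infinite series, the classes of Hilbert--Chow and Uhlenbeck type satisfy a congruence modulo $N=n\mp1$, which keeps their mirrors in hyperbolic space apart. For K3$^{[n]}$-type and OG10-type this reduces the problem to the lattices of K3 surfaces and to the construction of one suitable cusp. For $\Kum_n$-type the main case is that of an ideal polygon. There the congruence bounds the cross-ratios of consecutive vertices from below, and the bound turns out to be sharp.

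\begin{rmk}
We do not compute $n_0$, and we do not list the individual lattices for $n<n_0$. The proofs apply only to the known deformation classes. Engel and Marquand \cite{EM} have reported, without claiming to present a complete proof, that every IHS manifold with $b_2\geq 5$ is of known type. Since $\rho\geq 3$ implies $b_2\geq5$, this would make the statements above exhaustive. We do not use their report.
\end{rmk}

\subsection*{Organization of the paper}
\begin{enumerate}
\item Section \ref{prelim} translates the problem into one about lattices and states the results we quote.
\item Section \ref{bounds} proves the upper bounds in Theorem \ref{main}, and Theorems \ref{stable} and \ref{entropy}.
\item Section \ref{examples} completes the proof of Theorem \ref{main} by constructing all the required examples.
\end{enumerate}

\section{Preliminaries}\label{prelim}

We write $x\cdot y$ for the bilinear form of a lattice, and $U$ for the hyperbolic plane. The root lattices $A_k$ and $E_8$ are negative definite. A lattice of rank $\rho$ is hyperbolic if its signature is $(1,\rho-1)$.

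\subsection{Exceptional classes}
The BBF lattices $\Lambda$ of the known deformation classes are listed below. In the first three cases we fix an integer $N$ and a primitive vector $\delta$ with $\delta^2=-2N$ and $\delta\cdot\Lambda\subset N\Z$.
\[
\begin{array}{lll}
\mathrm{K3}^{[n]}: & \Lambda=U^3\oplus E_8^2\oplus\Z\delta, & N=n-1;\\
\Kum_n: & \Lambda=U^3\oplus\Z\delta, & N=n+1;\\
\mathrm{OG10}: & \Lambda=U^3\oplus E_8^2\oplus A_2, & N=3,\ \delta\in A_2;\\
\mathrm{OG6}: & \Lambda=U^3\oplus A_1^2. &
\end{array}
\]
For Hilbert schemes and generalized Kummer varieties, $\delta$ is half the class of the Hilbert--Chow divisor. We identify $H^2(X,\Z)$ with $\Lambda$ by parallel transport from one fixed manifold. By the surjectivity of the period map and the projectivity criterion \cite{Huy}, every primitive hyperbolic sublattice of $\Lambda$ is $N^1(X)$ for some projective $X$ in the deformation class.

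\begin{defn}
For the types K3$^{[n]}$ and OG10, a \emph{short root} is a vector of square $-2$. For the types K3$^{[n]}$ with $n\geq3$, $\Kum_n$ and OG10, a \emph{long root} is a vector $e$ with
\[
e^2=-2N,\qquad e\equiv\pm\delta \pmod{N\Lambda}.
\]
For these types a \emph{root} is a short or a long root. For OG6, a \emph{root} is a primitive vector $e$ with $e^2\in\{-2,-4\}$ and $e\cdot\Lambda=2\Z$.
\end{defn}

\begin{thm}[\cite{Mar2}, {\cite[Theorem 12.3]{BM}}, {\cite[Proposition 5.4]{Yos}}, {\cite[Proposition 3.1]{MO}}, {\cite[Proposition 6.8]{MR}}]\label{roots}
Let $X$ be projective of known type. A primitive class in $N^1(X)$ is proportional to a stably exceptional class if and only if it is a root.
\end{thm}

For the two infinite series, the condition on long roots is usually stated in the Mukai lattice $\widetilde\Lambda$. There $\Lambda=v^\perp$, $v^2=2N$ and $v-\delta\in 2N\widetilde\Lambda$. The exceptional classes in question are the projections to $v^\perp$ of the isotropic vectors $w$ with $v\cdot w\in\{1,2\}$. After doubling $w$ if necessary, $v\cdot w=2$, and the projection is proportional to the long root $e=v-Nw$. Conversely, a long root $e\equiv\delta$ gives such a vector $w=(v-e)/N$.

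\begin{lem}\label{cong}
A long root $e$ is primitive and satisfies $e\cdot\Lambda\subset N\Z$. If $e'$ is another long root, then
\[
e\cdot e'\equiv
\begin{cases}
-2N \pmod{N^2} & \text{if } e\equiv e'\pmod{N\Lambda},\\
\phantom{-}2N \pmod{N^2} & \text{if } e\equiv -e'\pmod{N\Lambda}.
\end{cases}
\]
\end{lem}

\begin{proof}
If $e\in c\Lambda$, then $c^2\mid N$ because $\Lambda$ is even, and $c$ is prime to $N$ because $\delta$ is primitive. Hence $c=\pm1$. The inclusion $e\cdot\Lambda\subset N\Z$ is inherited from $\delta$. If $e-e'=Ny$, then $e\cdot e'=-2N-N^2y^2/2$. The other case follows on replacing $e'$ by $-e'$.
\end{proof}

\subsection{Some hyperbolic geometry}
Let $S=N^1(X)$ have rank $\rho\geq 3$. Its projectivized positive cone is a hyperbolic space $\mathbf{H}^{\rho-1}$. The \emph{mirrors} $r^\perp$ of the roots $r\in S$ cut it into chambers. These are fundamental domains for the group $W$ generated by the reflections in the roots, and one of them is the projectivized movable cone \cite[Section 6]{Mar1}. Since $\mathrm{O}(S)$ has finite covolume, Theorems \ref{thmden} and \ref{roots} give the following dictionary:
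\begin{itemize}
\item $\EffX$ is circular if and only if $S$ contains no root;
\item $X$ is a Mori dream space if and only if the chambers have finite volume.
\end{itemize}

We use some standard facts about reflection groups, for which we refer to \cite{Vin2}. Two distinct mirrors $r^\perp$ and $e^\perp$ meet if and only if $(r\cdot e)^2<r^2e^2$. The inward normals of two distinct walls of a chamber have non-negative product. Finally, if the chambers have finite volume, we have Vinberg's cusp condition:
\begin{equation}\label{cusp}
\text{for every primitive isotropic $z\in S$, the roots in $z^\perp$ span } (z^\perp/\Z z)\otimes\Q .
\end{equation}

\begin{lem}\label{apart}
Suppose that $N\geq 4$ and let $e$ be a long root. If another mirror $r^\perp$ meets $e^\perp$, then $r$ is short and $r\cdot e=0$.
\end{lem}

\begin{proof}
If $r$ is long, Lemma \ref{cong} gives $|r\cdot e|\geq\min(2N,N^2-2N)=2N$, so the mirrors do not meet. If $r$ is short, then $N\mid r\cdot e$ and $(r\cdot e)^2<4N\leq N^2$.
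\end{proof}

\subsection{Reflective lattices}
A hyperbolic lattice is \emph{reflective} if its reflections generate a subgroup of finite index in its isometry group. It is \emph{$2$-reflective} if the reflections in vectors of square $-2$ already do.

\begin{thm}\label{refl}
Consider even hyperbolic lattices of rank at least $3$.
\begin{enumerate}
\item \textup{(Nikulin, Vinberg \cite{Nik1,Nik2,Vin3}.)} There are $118$ $2$-reflective lattices. They embed primitively in $U^3\oplus E_8^2$, and their ranks are all the integers from $3$ to $19$. The only one of rank $19$ is $U\oplus E_8^2\oplus A_1$.
\item \textup{(Nikulin \cite{Nik3}.)} In each rank there are finitely many reflective lattices, up to scaling.
\item \textup{(Esselmann \cite{Ess}.)} There is no reflective lattice of rank $21$.
\item \textup{(Vinberg \cite{Vin1}.)} The lattices $U\oplus E_8^2\oplus A_1^2$ and $U\oplus E_8^2\oplus A_2$ are reflective.
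\end{enumerate}
\end{thm}

\section{Proof of the upper bounds and consequences}\label{bounds}

Throughout this section $X$ is projective of known type and $S=N^1(X)$ has rank $\rho\geq3$. Both bounds for OG6, and the bound $\rho_{\mathrm{circ}}$ for $\Kum_n$, are just the inequality $\rho\leq b_2-2$.

\subsection{Mori dream spaces of Kummer type}

\begin{prop}\label{kum}
Suppose that $N\geq3$, that all the roots in $S$ are long, and that $X$ is a Mori dream space. Then either $\rho=4$ and $N=3$, or $\rho=3$ and $N\in\{3,4,5,6,7,8,10\}$.
\end{prop}

This gives the bound $\rho_{\mathrm{pol}}$ for $\Kum_n$-type. Before proving it, we study chambers in the hyperbolic plane.

Assume that $\rho=3$, that $N\geq5$, and that all roots are long. A \emph{chain} is a sequence of consecutive walls of a chamber, with inward roots $e_i$, such that each wall shares an endpoint at infinity with the next. Then $e_i\cdot e_{i+1}=2N$. As $N^2\nmid 4N$, Lemma \ref{cong} shows that $e_{i+1}\equiv -e_i\pmod{N\Lambda}$. Applying the lemma again, we can write
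\[
e_{i-1}\cdot e_{i+1}=2N(2x_i-1),\qquad x_i=\frac{Nk_i}{4},\qquad k_i\in\Z_{>0}.
\]
Put $s_i=x_i^{-1/2}$.

\begin{lem}\label{parity}
In a chain, $k_ik_{i+1}$ is even, and it is divisible by $4$ if $N$ is odd. Consequently $s_i+s_{i+1}\leq 1$ if $N=9$, and $s_i+s_{i+1}<1$ if $N\geq 11$.
\end{lem}

\begin{proof}
Take $i=1$. Each of the vectors
\[
u=\frac{e_0+e_1}{x_1}-e_1,\qquad u'=\frac{e_2+e_3}{x_2}-e_2
\]
has square $-2N$, and has product $2N$ with both $e_1$ and $e_2$. The orthogonal complement of $\langle e_1,e_2\rangle$ is spanned by the isotropic vector $e_1+e_2$. Hence $u=u'+t(e_1+e_2)$, and comparing squares gives $t=0$. That is,
\begin{equation}\label{rel}
\frac{e_2+e_3}{x_2}-\frac{e_0+e_1}{x_1}=e_2-e_1 .
\end{equation}
Taking the product with $e_0$, we find
\[
e_0\cdot e_3=2N+4N(x_1x_2-x_1-x_2)=2N+N^2\Big(\frac{Nk_1k_2}{4}-k_1-k_2\Big).
\]
Since $e_3\equiv-e_0$, Lemma \ref{cong} gives $4\mid Nk_1k_2$. This proves the first assertion when $4\nmid N$.

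If $4\mid N$, multiply \eqref{rel} by $k_1k_2$ to get
\[
4k_1\frac{e_2+e_3}{N}-4k_2\frac{e_0+e_1}{N}=k_1k_2(e_1+e_2)-2k_1k_2e_1 .
\]
Each sum $e_j+e_{j+1}$ lies in $S\cap N\Lambda=NS$. Therefore $2k_1k_2e_1\in 4S$, and $k_1k_2$ is even because $e_1$ is primitive.

Since $s_i=2/\sqrt{Nk_i}$, the sum $s_1+s_2$ is at most $3/\sqrt N$ for $N$ odd, and at most $(2+\sqrt2)/\sqrt N$ for $N$ even. It remains to note that $(2+\sqrt2)^2<12$.
\end{proof}

The numbers $s_i$ can be read off in the upper half-plane. Suppose that the walls of a chain are adjacent semicircles of diameters $\ell_i$. Then $2x_i-1$ is the hyperbolic cosine of the distance between the walls $i-1$ and $i+1$, which gives
\[
x_i=\frac{(\ell_{i-1}+\ell_i)(\ell_i+\ell_{i+1})}{\ell_{i-1}\ell_{i+1}} .
\]
Setting $p_i=\ell_{i+1}/(\ell_i+\ell_{i+1})$, we obtain
\begin{equation}\label{chainseq}
s_i^2=(1-p_{i-1})\,p_i .
\end{equation}
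The formula remains valid when a neighbouring wall is a vertical line, whose diameter is taken to be infinite. It says that $(s_i^2)$ is a chain sequence in the sense of the theory of continued fractions, and the induction below is the usual comparison argument of that theory.

\begin{proof}[Proof of Proposition \ref{kum}]
Suppose first that $\rho\geq4$. A polyhedron of finite volume in $\mathbf{H}^{\rho-1}$ then has faces of codimension $2$, so $N=3$ by Lemma \ref{apart}. For $N=3$, Lemma \ref{cong} shows that the inward roots of two walls which meet have product $3$. The Gram matrix of three such roots has diagonal entries $-6$ and all other entries $3$, so it is singular. Hence the chamber has no face of codimension $3$, and this forces $\rho=4$.

Now let $\rho=3$, and suppose that $N=9$ or $N\geq 11$. By Lemma \ref{apart} the chamber is an ideal polygon. Let $e_1,\dots,e_m$ be its inward roots in cyclic order, and place the vertex between $e_m$ and $e_1$ at $\infty$. Then \eqref{chainseq} holds for $2\leq i\leq m-1$, with $p_1=0$ and $p_{m-1}=1$.

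We have $p_1\leq s_1$. If $p_{i-1}\leq s_{i-1}$, Lemma \ref{parity} gives
\[
p_i=\frac{s_i^2}{1-p_{i-1}}\leq\frac{s_i^2}{1-s_{i-1}}\leq s_i .
\]
By induction $1=p_{m-1}\leq s_{m-1}<1$, a contradiction.
\end{proof}

\subsection{Mori dream spaces of K3$^{[n]}$-type and OG10-type}
The next lemma is an instance of a familiar fact: a wall whose dihedral angles are all even submultiples of $\pi$ is itself a Coxeter polyhedron (see \cite{All}).

\begin{lem}\label{facet}
Let $X$ be a Mori dream space of $\mathrm{K3}^{[n]}$-type with $n\geq4$, or of $\mathrm{OG10}$-type, with $\rho\geq 4$. For every long root $e\in S$, the lattice $e^\perp\subset S$ is $2$-reflective.
\end{lem}

\begin{proof}
We claim that whenever another mirror $r^\perp$ meets the mirror of $e$, the intersection is cut out by a vector of square $-2$ in $e^\perp$. For $N\geq4$ this is Lemma \ref{apart}, so let $N=3$.

If $r$ is short, then up to sign $r\cdot e$ is $0$ or $-3$. We take $r$ in the first case and $e-2r$ in the second. If $r$ is long, choose its sign so that $r\equiv e\pmod{3\Lambda}$. Then $r\cdot e=3$, and $(e-r)/3\in S$ is a short root whose product with $e$ is $-3$. This brings us back to the previous case and proves the claim.

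Conversely, every vector of square $-2$ in $e^\perp$ is a root. So the chambers defined by these vectors in the mirror of $e$ are facets of chambers of $W$. They have finite volume because $\rho\geq4$.
\end{proof}

\begin{prop}\label{k3}
A Mori dream space of $\mathrm{K3}^{[n]}$-type or $\mathrm{OG10}$-type has $\rho\leq20$. If it is of $\mathrm{K3}^{[n]}$-type with $n=2$ or $n\geq5$, then $\rho\leq 19$.
\end{prop}

\begin{proof}
If $S$ has no long root, which is always so for K3$^{[2]}$, then $S$ is $2$-reflective and $\rho\leq19$. For K3$^{[3]}$ we have $\rho\leq b_2-2=21$, and Theorem \ref{refl}(3) excludes equality. In the other cases Lemma \ref{facet} and Theorem \ref{refl}(1) give $\rho\leq 20$.

It remains to exclude $\rho=20$ when $N\geq4$. In that case $S$ contains a long root. Put $M=U\oplus E_8^2$. By Lemma \ref{facet} and Theorem \ref{refl}(1), the orthogonal complement in $S$ of \emph{every} long root is isomorphic to $M\oplus A_1$.

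\medskip
\emph{Step 1. Let $z\in S$ be primitive and isotropic, and put $V=z^\perp/\Z z$. If the vectors of square $-2$ in $V$ all lie in a primitive sublattice $R$ of rank $17$, then $|\det R|=2$.}

The lattice $V$ is negative definite of rank $18$. By \eqref{cusp} there is a root $e'\in z^\perp$ whose image is not in $R$. It must be long. Let $r\in z^\perp$ be any root. By Lemma \ref{apart}, either $r$ is short and orthogonal to $e'$, or $(r\cdot e')^2\geq r^2e'^2$. In the second case $r$ and $e'$ are proportional in $V$, by the Cauchy--Schwarz inequality.

By \eqref{cusp} again, the orthogonal complement of $e'$ in $V$ is spanned over $\Q$ by short roots. It therefore equals $R$. So $R$ is the quotient $z^\perp/\Z z$ computed in $e'^\perp\cong M\oplus A_1$. Thus $|\det R|=2/d^2$, where $d$ is the divisibility of $z$ in that lattice, and this forces $|\det R|=2$.

\medskip
\emph{Step 2. Construction of an isotropic vector.}

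Fix a long root $e$, and write $e^\perp=M\oplus\Z\alpha$ with $\alpha^2=-2$. As $M$ is unimodular, $S=M\oplus K$, where $K$ contains $\Z\alpha\oplus\Z e$ with index $1$ or $2$. Accordingly $K$ has a basis $\alpha,\beta$ with $\beta=e$ or $\beta=(\alpha+e)/2$. Write $\alpha\cdot\beta=-b$ and $\beta^2=-2c$. The two cases are
\[
b=0,\quad c=N\geq 4,\qquad\text{or}\qquad b=1,\quad c=\frac{N+1}{4}\geq2 .
\]

Let $f,g$ be the standard basis of $U\subset M$. Choose $y\in E_8$ of square $-2$ if $c$ is odd, and of square $-4$ if $c$ is even. There is then an integer $t$ such that
\[
h=tf+2g+y\qquad\text{satisfies}\qquad h^2=2c,\quad h\cdot f=2 .
\]
Since $y$ is primitive, $H=\langle h,f\rangle$ is a primitive hyperbolic sublattice of $M$. Its determinant is $-4$, and all products in $H$ are even. For $x\in M$, the Gram determinant of $h,f,x$ is non-negative, and it vanishes only if $x\in H$.

The vector $z=h+\beta$ is primitive and isotropic. Subtracting multiples of $z$ to remove the coefficient of $\beta$, we get
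\[
V=z^\perp/\Z z\cong\{x+j\alpha\;|\;x\in M,\ j\in\Z,\ x\cdot h=jb\}.
\]

\medskip
\emph{Step 3. This vector contradicts Step 1.}

Suppose that $b=0$. Then $V=(h^\perp\cap M)\oplus\Z\alpha$. Let $x\in h^\perp\cap M$ have square $-2$, and put $a=x\cdot f$. The Gram determinant of $h,f,x$ is $8-2ca^2$. If $a\neq0$, then $c=4$, $a=\pm1$ and $x\in H$. This is impossible because products in $H$ are even. So all vectors of square $-2$ in $V$ lie in
\[
R=(H^\perp\cap M)\oplus\Z\alpha,\qquad |\det R|=8 .
\]

Suppose that $b=1$, and let $x+j\alpha\in V$ have square $-2$ with $j>0$. Then $x^2=2j^2-2$ and $x\cdot h=j$. The Hodge index inequality gives $j^2\geq 2c(2j^2-2)$, so $j=1$ and $x^2=0$. With $a=x\cdot f$, the Gram determinant of $h,f,x$ is $2a(2-ca)$. This is never positive, since $c\geq2$. Hence $x\in H$, which contradicts $x\cdot h=1$. So all vectors of square $-2$ in $V$ lie in
\[
R=h^\perp\cap M,\qquad |\det R|=2c\geq4 .
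\]

In both cases $R$ is primitive of rank $17$ in $V$, and Step 1 gives a contradiction.
\end{proof}

\subsection{Circular cones}
As for K3 surfaces, the bound comes from the representation of $-2$ by a lattice of large rank. We write $Q(x)=x^2/2$ and $\Lambda_0=U^3\oplus E_8^2$. Recall that $\Lambda_0\otimes\Z_p\cong U^{11}\otimes\Z_p$ for every prime $p$.

\begin{prop}\label{circ}
Suppose that $X$ is of $\mathrm{K3}^{[n]}$-type or $\mathrm{OG10}$-type with $\rho\geq13$, or of $\mathrm{K3}^{[2]}$-type with $\rho\geq12$. Then $S$ contains a short root.
\end{prop}

\begin{proof}
An indefinite lattice of rank at least $4$ represents every non-zero integer that it represents over all the rings $\Z_p$ \cite[Chapter 9, Theorem 1.5]{Cas}. So we fix $p$ and show that $Q$ takes the value $-1$ on $S\otimes\Z_p$. By Hensel's lemma this holds if the bilinear form on $S/pS$ has rank at least $2$.

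Let $\overline\Lambda$ be the quotient of $\Lambda/p\Lambda$ by the radical of the bilinear form. The radical has dimension at most $1$. Let $\overline S$ be the image of $S$ in $\overline\Lambda$. The form on $\overline S$ has rank at least $2\dim\overline S-\dim\overline\Lambda$. This number is at least $2$, except possibly for OG10 with $p=3$ and for K3$^{[2]}$.

Suppose that we are in one of these cases and that $p$ is odd. Then $\overline\Lambda\cong U^{11}\oplus\langle-2\rangle$ over $\mathbf{F}_p$, and $\dim\overline S\geq12$. If the form on $\overline S$ has rank less than $2$, then $\overline S=I^\perp$ for a totally isotropic subspace $I$ of dimension $11$. By Witt's theorem $I^\perp/I\cong\langle-2\rangle$, and Hensel's lemma applies again.

There remains the case of K3$^{[2]}$ with $p=2$, where the bilinear form on $S/2S$ vanishes. Then $S/2S$ contains $\delta$ and projects onto a Lagrangian subspace $L$ of $\Lambda_0/2\Lambda_0$. The form $Q$ is affine linear on each coset of $L$, and is constant on exactly one coset. That constant is $0$, because the sum of $(-1)^Q$ over $\Lambda_0/2\Lambda_0$ is $2^{11}>0$. Hence $Q$ has a zero on every coset of $L$.

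Choose $x=\delta+2y\in S\otimes\Z_2$ with $y\in\Lambda_0\otimes\Z_2$. For $s=s_0+t\delta\in S$ with $s_0\in\Lambda_0$, we have
\[
Q(x+2s)\equiv-1+4Q(y+s_0)\pmod 8 .
\]
By the previous paragraph we can choose $s$ so that this is $-1$ modulo $8$. Multiplying $x+2s$ by a $2$-adic unit then gives the value $-1$.
\end{proof}

Propositions \ref{kum}, \ref{k3} and \ref{circ} prove the upper bounds in Theorem \ref{main}.

\subsection{Large dimension}

\begin{proof}[Proof of Theorem \ref{stable}]
A manifold of K3$^{[n]}$-type with $2$-reflective N\'eron--Severi lattice is a Mori dream space, since all vectors of square $-2$ are roots.

Conversely, let $X$ be a Mori dream space of dimension $2n\geq24$ with $\rho\geq 3$. Then $N\geq11$. By Proposition \ref{kum}, $X$ is of K3$^{[n]}$-type and $S$ contains a vector of square $-2$. The lattice $S$ is reflective of rank at most $21$, and this vector bounds its scaling. By Theorem \ref{refl}(2), $|\det S|$ is bounded by a constant $D$ independent of $n$.

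If $e\in S$ is a long root, then $e/N$ has order $N$ in $S^\vee/S$ by Lemma \ref{cong}, so $N\leq D$. Thus for $n>D+1$ all the roots in $S$ are short, and $S$ is $2$-reflective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $\Gamma$ be the image in $\mathrm{O}^+(S)$ of the group of Hodge monodromy operators. It has finite index and preserves the set of roots. The stabilizer in $\Gamma$ of the movable chamber $P$ is the image of $\Bir$ \cite[Theorem 6.18 and Lemma 6.23]{Mar1}. The first dynamical degree of a birational self-map is its spectral radius on $S$. So we need a loxodromic element of $\Gamma$ preserving $P$. This is clear if $S$ has no root.

Let $e$ be the inward root of a wall of $P$. By Lemma \ref{apart} the whole mirror of $e$ bounds $P$, so every element of $\Gamma$ fixing $e$ preserves $P$. If the lattice $e^\perp$ has rank at least $3$, or is anisotropic of rank $2$, it has a loxodromic isometry. A power of this isometry extends to an element of $\Gamma$ fixing $e$, and we are done.

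We may therefore assume that $\rho=3$ and that all walls of $P$ have rational endpoints. Let $z$ be such an endpoint. Since roots have fixed square, a small horoball at $z$ meets only mirrors ending at $z$. These mirrors form a locally finite family, invariant under a parabolic element of $\Gamma$. Hence $P$ has a second wall ending at $z$. Continuing in both directions gives a chain $(e_i)_{i\in\Z}$, which does not close up by Proposition \ref{kum}.

The roots form finitely many orbits under the orientation-preserving subgroup of $\Gamma$. So some $\gamma$ in this subgroup sends one $e_i$ to $e_{i+r}$, with $r>0$. Then $\gamma$ preserves $P$ and shifts the whole chain by $r$. In particular it has infinite order.

Suppose that $\gamma$ is parabolic, and place its fixed point at $\infty$. The walls of the chain are then semicircles whose diameters are $r$-periodic. Taking products over one period and using \eqref{chainseq}, we get
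\[
\prod p_i=\prod(1-p_i)=\prod s_i .
\]
So the periodic sequence $t_i=p_i/s_i$ has product $1$, and there is an index $i$ with $t_i\leq1\leq t_{i+1}$. For this index,
\[
1=p_i+(1-p_i)=s_it_i+\frac{s_{i+1}}{t_{i+1}}\leq s_i+s_{i+1}.
\]
This contradicts Lemma \ref{parity}, because $N\geq11$. Hence $\gamma$ is loxodromic.
\end{proof}

\section{Producing examples}\label{examples}

We now show that all the Picard numbers allowed by Theorem \ref{main} occur. By Section \ref{prelim}, it suffices to exhibit suitable primitive hyperbolic sublattices $S\subset\Lambda$.

\subsection{Mori dream spaces}
The chambers have finite volume as soon as some mirrors bound a region of finite volume.

\medskip
$\bullet$ \emph{K3$^{[n]}$-type and OG10-type, $3\leq\rho\leq19$.} Take a $2$-reflective lattice of rank $\rho$, primitively embedded in $\Lambda_0$.

\medskip
$\bullet$ \emph{K3$^{[3]}$-type, K3$^{[4]}$-type and OG10-type, $\rho=20$.} In the first two cases $N=2$ or $3$. Let $f',g'$ be the standard basis of one copy of $U$, and put
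\begin{equation}\label{K}
\alpha_1=f'-g',\qquad \alpha_2=\delta+f'+(N-1)g',\qquad K=\langle\alpha_1,\alpha_2\rangle .
\end{equation}
Then $\alpha_1^2=\alpha_2^2=-2$ and $\alpha_1\cdot\alpha_2=N-2$. So $K$ is a primitive copy of $A_1^2$ or of $A_2$. It contains the long root
\[
e=(N-1)\alpha_1+\alpha_2=\delta+Nf'.
\]
For OG10, take $K=A_2$ and $e=\delta$.

Using another copy of $U$, set $S=U\oplus E_8^2\oplus K$. This lattice is reflective by Theorem \ref{refl}(4). A primitive vector $r$ defining a reflection of $S$ either has square $-2$, or has square $-2N$ and satisfies $r/N\in S^\vee$. In the second case $r/N=\pm e/N$ in $S^\vee/S$. For $N=3$ this is because the group has order $3$. For $N=2$ it is because $e/2$ is the only class whose square is an odd integer. So $r$ is always a root, and $W$ has finite index in $\mathrm{O}(S)$.

\medskip
$\bullet$ \emph{$\Kum_2$-type, $\rho=4$.} Here $N=3$. Take $S=U\oplus K$, with $K\cong A_2$ as in \eqref{K}, and let $f,g$ be the standard basis of $U$. The six vectors of square $-6$ in $K$ are long roots. Choose three of them with $\lambda_1+\lambda_2+\lambda_3=0$. The long roots
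\[
\lambda_1,\qquad\lambda_2,\qquad\lambda_3+3f,\qquad\lambda_3+3g
\]
have pairwise products $3$. Their mirrors bound a tetrahedron with all dihedral angles $\pi/3$. This is the regular ideal tetrahedron, which has finite volume.

\medskip
$\bullet$ \emph{$\Kum_n$-type, $\rho=3$, $N\in\{3,4,5,6,7,8,10\}$.} Take $S=U\oplus\Z\delta$. This is the lattice of the generalized Kummer variety of a product of two non-isogenous elliptic curves. The long roots are the vectors
\[
Na\,f+Nb\,g+c\,\delta,\qquad c^2-Nab=1,\quad c\equiv\pm1\pmod N .
\]
Parametrize the boundary of the upper half-plane by $t\mapsto Nt^2f+g+t\delta$. For $b\neq0$, the mirror of the root $(a,b,c)$ is the semicircle with endpoints $(c\pm1)/(Nb)$. The mirrors of $(0,0,1)$ and $(1,0,1)$ are the vertical lines over $0$ and $1/2$.

It is therefore enough to cover $[0,1/2]$ by the diameters of finitely many mirrors. The root $(0,1,1)$ covers $[0,2/N]$, which settles $N=3$ and $N=4$. In the remaining cases the following roots cover $[2/N,1/2]$.
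\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
N & (a,b,c) & \text{successive endpoints}\\ \hline
5 & (4,4,9) & \frac25,\ \frac12\\
6 & (2,2,5) & \frac13,\ \frac12\\
7 & (4,6,13),\ (3,3,8),\ (6,4,13) & \frac27,\ \frac13,\ \frac37,\ \frac12\\
8 & (2,3,7),\ (6,6,17),\ (3,2,7) & \frac14,\ \frac13,\ \frac38,\ \frac12\\
10 & (2,4,9),\ (3,4,11),\ (6,6,19),\ (4,3,11),\ (4,2,9) & \frac15,\ \frac14,\ \frac3{10},\ \frac13,\ \frac25,\ \frac12
\end{array}
\]

\medskip
$\bullet$ \emph{OG6-type, $3\leq\rho\leq6$.} The lattice $\Lambda$ is the even sublattice of the odd unimodular lattice $U^3\oplus\langle-1\rangle^2\cong I_{3,5}$. Let $S$ be the even sublattice of a summand $I_{1,\rho-1}$. If $x\in I_{1,\rho-1}$ has square $-1$, then $2x\in S$ is a root.

Identify $I_{1,\rho-1}$ with the Picard lattice of a del Pezzo surface of degree $10-\rho$. The nef cone of this surface is a polyhedral subcone of the closed positive cone, cut out by the $(-1)$-curves. It gives a region of finite volume bounded by mirrors.

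\subsection{Circular cones}
We avoid all roots by prescribing the reduction of $S$ modulo an integer.

\begin{lem}\label{approx}
Let $m\geq2$ and $\rho\leq b_2-2$. Let $v_1,\dots,v_\rho\in\Lambda$ be linearly independent modulo each prime factor of $m$. There is a primitive hyperbolic sublattice $S\subset\Lambda$ of rank $\rho$ whose image in $\Lambda/m\Lambda$ is spanned by the $v_i$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_\rho$ be a basis of any hyperbolic sublattice of rank $\rho$. For a large integer $t$, the vectors $v_i+tmh_i$ span a hyperbolic sublattice. By the independence assumption, its index in its saturation $S$ is prime to $m$. So the two lattices have the same image modulo $m$.
\end{proof}

The absence of roots passes to sublattices, so it is enough to treat $\rho=\rho_{\mathrm{circ}}$. For each modulus $m$ below, $f_1,g_1,\dots,f_{11},g_{11}$ denotes a standard hyperbolic basis of $\Lambda_0/m\Lambda_0$ for the quadratic form $Q$.

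\medskip
$\bullet$ \emph{K3$^{[2]}$-type.} Take $m=2$ and the vectors $f_1,\dots,f_{11}$. Then $Q$ is even on $S$, so there is no root.

\medskip
$\bullet$ \emph{K3$^{[n]}$-type, $N$ not a square.} Choose a prime $p\nmid2N$ modulo which $N$ is not a square, and a prime $\ell\mid N$. Take $m=p\ell$, and prescribe
\[
\delta,f_1,\dots,f_{11}\pmod p,\qquad g_1,f_1,\dots,f_{11}\pmod\ell .
\]
Modulo $p$, the values of $Q$ on $S$ have the form $-Nx^2$, so there is no short root. Modulo $\ell$, the lattice $S$ does not contain $\delta$, so there is no long root.

\medskip
$\bullet$ \emph{K3$^{[n]}$-type, $N>1$ a square.} Choose a prime $\ell\mid N$, so that $\ell^2\mid N$. Take $m=\ell^2$ and the vectors $\delta+\ell g_1,f_1,\dots,f_{11}$. Then $Q$ is divisible by $\ell$ on $S$, so there is no short root. Modulo $\ell^2$, the lattice $S$ does not contain $\delta$, so there is no long root.

\medskip
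$\bullet$ \emph{OG10-type.} The lattice $A_2$ contains a primitive vector $w$ with $Q(w)=-7$. Take $m=7$ and the vectors $w,f_1,\dots,f_{11}$. Then $Q$ is divisible by $7$ on $S$, so it takes neither of the values $-1$ and $-3$.

\medskip
$\bullet$ \emph{$\Kum_n$-type.} Take for $m$ a prime factor of $N$, and take five vectors of a basis of $U^3$. Modulo $m$, the lattice $S$ does not contain $\delta$, so there is no root.

\medskip
$\bullet$ \emph{OG6-type.} Take $m=2$ and a basis of $U^3$. Every primitive vector of $S$ then has odd divisibility in $\Lambda$, so there is no root.

\medskip
This completes the proof of Theorem \ref{main}. \qed

\end{document}
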